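# Effective medium theory for bubbly fluids through the Minnaert resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scattering by $N$ bubbles of size $s$. Existing effective medium theorems exclude a band of frequencies around the Minnaert resonance. We prove that the effective medium gives the correct exterior field in this band too, outside a small set of frequencies. For regularly spaced bubbles, the only relation needed between $N$ and $s$ is a small volume fraction. In the band, the cloud scatters like a sound-soft obstacle at most frequencies. We bound the measure of the exceptional frequencies from above and below. In the regime of Ammari and Zhang we determine the order of the error, and improve their pointwise exponent from less than $1/6$ to $1/3$.

## 1. Introduction

### 1.1 The problem

Let $\mathcal B$ be a smooth domain with connected exterior and closure in the unit ball of $\mathbb R^3$. Let $\kappa$ be its capacity, normalised so that the unit ball has capacity $4\pi$. The bubbles are $D_j=y_j+s\mathcal B$, $1\le j\le N$, with centres $y_j$ in a bounded open set $\Omega$.

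Put $a=n=1$ outside the bubbles, and $a=1/\delta$, $n=\tau^2/\delta$ inside. Here $\delta$ is the density contrast and $\tau$ is the ratio of wavenumbers. With $\lambda=k^2$, the scattering problem of [AZ] is
$$\nabla\cdot a\nabla u+\lambda nu=0,\qquad u-e^{ik\theta\cdot x}\ \text{outgoing}.$$
The squared Minnaert wavenumber is $\lambda_M=\kappa\delta/(\tau^2s^2|\mathcal B|)$. As in [AZ], $\tau$ and $\lambda_M$ are of order one, so $\delta\asymp s^2$. We let $\lambda$ range over a compact interval $I\subset(0,\infty)$ with $\lambda_M$ in its interior.

For a bounded probability density $\rho$ on $\Omega$, the effective field $\psi$ solves
$$(-\Delta-\lambda+\beta\rho)\psi=0,\qquad \beta=\beta(\lambda)=\frac{\kappa Ns\,\lambda}{\lambda-\lambda_M},\qquad \psi-e^{ik\theta\cdot x}\ \text{outgoing}.$$
We write $u_\Omega$ for the total field of the sound-soft (Dirichlet) obstacle $\Omega$.

### 1.2 Previous results

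**Bounded $\beta$.** Ammari and Zhang [AZ] assume $1-\lambda_M/\lambda=\beta_0s^{\epsilon_1}$ and $Ns^{1-\epsilon_1}=\text{const}$, with $0<\epsilon_1<1$. For separated, equidistributed centres they prove $u-\psi=O(N^{-\gamma})$ away from the bubbles, with an exponent $\gamma<1/6$. They argue that no effective medium can be expected at resonance.

Ammari, Challa, Choudhury and Sini [ACCS] prove far-field convergence for both signs of $\beta$, and also away from resonance. Feppon and Ammari [FA] give quantitative results for independent random centres when $\beta=O(1)$. They expect "solidification" when $|\beta|\to\infty$.

For point interactions in the corresponding scaling, [FHT] proves a law of large numbers and a central limit theorem. The recent paper [CCF] proves resolvent convergence for separated centres and one sign of the coupling.

**Unbounded $\beta$.** The best result I know is part (3) of the volumetric theorem in [ACCS]. It gives far-field convergence to $u_\Omega$ **above** resonance, in a range of parameters contained in $1\ll\beta\lesssim N^{2/17}$, when $\lambda$ is not a Dirichlet eigenvalue of $\Omega$. I know of no theorem covering the rest of the resonant band, which includes the whole range $\beta\to-\infty$ and the immediate neighbourhood of $\lambda_M$.

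### 1.3 Hypotheses

Let $d=N^{-1/3}$, fix $A\ge1$, choose a length $r\ge d$, and put $M=Nr^3$. Call a centre *isolated* if its distance to every other centre is at least $d/A$.

* **(H1)** $|y_i-y_j|\ge4s$ for $i\ne j$, and every ball of radius $r$ contains at most $AM$ centres.
* **(H2)** $\sum_{0<|y_i-y_j|<2r}|y_i-y_j|^{-2}\le AN^2r$.
* **(H3)** Every ball $B(x,r)$ with $x\in\Omega$ contains at least $M/A$ isolated centres.

Call a configuration *regular* if all centres are isolated, $4s\le d/A$, and every point of $\Omega$ is within $Ad$ of a centre. Regular configurations satisfy (H1)–(H3) with $r\asymp d$, $M\asymp1$ and a larger $A$. Independent random centres satisfy them with $M\asymp\log N$ (Section 8).

Define the empirical measure and its discrepancy by
$$\mu=\frac1N\sum_j\delta_{y_j},\qquad \mathcal D=\|\mu-\rho\|_{H^{-2}(\mathbb R^3)}.$$
Fix a ball $B_R=B(0,R)$ with $\Omega\subset B_{R-3}$, and a compact set $\mathcal K$ disjoint from $\overline\Omega$. For two fields $u,u'$ with far-field patterns $f,f'$, put
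$$\operatorname{err}_\lambda(u,u')=\sup_{\theta\in S^2}\Big(\sup_{\mathcal K}|u-u'|+\sup_{S^2}|f-f'|\Big).$$

Constants may depend on $\mathcal B,\Omega,\rho,I,A,R,\mathcal K$, and locally uniformly on $\tau,\lambda_M$. They never depend on $N,s,r$ or the centres.

### 1.4 New results

**Theorem 1 (bounded $\beta$).** For every $L$ there are $c,C>0$ with the following property. Assume (H1), (H2), $\lambda\in I$, $|\beta(\lambda)|\le L$ and $\mathcal D+r\le c$. Then
$$\|u-\psi\|_{L^2(B_R)}+\operatorname{err}_\lambda(u,\psi)\le C(\mathcal D+r^2).$$
If also $|\beta\psi|\ge1/L$ on $\overline\Omega$, then $\mathcal D\le C(\|u-\psi\|_{L^2(B_R)}+r^2)$.

The resulting rate is $N^{-2/3}$ for a cubic lattice in a cube, and $N^{-1/2}$ for independent centres.

**Corollary 2.** Suppose that the configuration is regular, $|\beta|\le L$, and
$$\max_j\Big|\frac1N\sum_{i\ne j}\frac1{|y_i-y_j|}-\int\frac{\rho(y)\,dy}{|y-y_j|}\Big|\le Ad.\tag{1.1}$$
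Then, for large $N$ and all $x$ with $\operatorname{dist}(x):=\min_j|x-y_j|\ge4s$,
$$|u(x)-\psi(x)|\le C_L\Big(N^{-1/3}+\frac1{N\operatorname{dist}(x)}\Big).$$

This contains the main theorem of [AZ], with a better rate. Condition (1.1) follows from their Assumption 2.5. Separation is their Assumption 2.3, and $O(d)$-density of the centres is used in the proof of their Lemma 5.1.

The main results concern the resonant band. For these, **assume that $\Omega$ is smooth with connected exterior**. Put
$$I_\eta=\{\lambda\in I:|\lambda-\lambda_M|\le\eta\},\qquad \ell(\eta)=\sqrt{\frac{\eta}{Ns}},\qquad \eta_*=\frac{Ms}{d},\qquad \ell_*=\ell(\eta_*)=M^{1/2}d\ge r.$$

**Theorem 3 (solidification and its exceptions).** There are $c_0,c,C,t_0>0$ such that the following hold whenever (H1) and (H3) hold and $\eta_*,\ell_*\le c_0$.

**(a)** For all $\eta>0$ and $0<t\le1$,
$$\big|\{\lambda\in I_\eta:\operatorname{err}_\lambda(u,u_\Omega)>t\}\big|\le\frac Ct\Big(M^{3/2}s+\frac{\eta^{3/2}}{\sqrt{Ns}}\Big).$$

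**(b)** If $C\eta_*\le\eta\le c\min(1,Ns)$, then
$$\big|\{\lambda\in I_\eta:\operatorname{err}_\lambda(u,u_\Omega)>t_0\}\big|\ge c\,\frac{\eta^{3/2}}{\sqrt{Ns}}.$$

**(c)** If all centres are isolated, then $\operatorname{err}_\lambda(u,u_\Omega)\le C\ell(\lambda-\lambda_M)$ for every $\lambda\in I$ with $C\eta_*\le\lambda-\lambda_M\le cNs$.

For regular configurations, the conditions $\eta_*,\ell_*\le c_0$ say only that $N$ is large and that $Ns^3$ is below a fixed constant. Part (a) then gives solidification for a proportion $1-o(1)$ of every window $I_\eta$ with $s\ll\eta\ll Ns$. The scale $s$ is the radiative linewidth of one bubble. Part (c) covers every frequency with $1\ll\beta\le cN^{2/3}$.

Part (b) shows that, in its range and for $t=t_0$, the bound (a) is sharp for **every** admissible configuration. In particular, if $\eta_*,\ell_*\to0$, there are always frequencies with $|\beta|\to\infty$ along which solidification fails.

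**Theorem 4 (the effective medium through resonance).** Let $\rho\ge1/A$ on $\Omega$. Consider a sequence of configurations satisfying (H1)–(H3), with $\eta_*\le c_0$, $\ell_*\to0$ and $\mathcal D\to0$. For each fixed $t\in(0,1]$,
$$\big|\{\lambda\in I_\eta:\operatorname{err}_\lambda(u,\psi)>t\}\big|\le \frac Ct M^{3/2}s+o(1)\,\eta,$$
uniformly in $\eta>0$. In particular, $\operatorname{err}_\lambda(u,\psi)\to0$ in measure on $I$.

Theorems 3 and 4 concern the field outside the cloud. They make no assertion at the single frequency $\lambda_M$.

**Method.** At real frequencies in the band, the system can be very badly conditioned. We estimate its resolvent instead at the complex point $\lambda_M+i\eta$, where the cloud is a strong absorber with skin depth $\ell(\eta)$. The difference $u-u_\Omega$ is expressed through Herglotz functions that are small at that point. They are therefore small in measure on the real axis.

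This last step is the classical Boole–Kolmogorov inequality, familiar from localisation theory [AW]. Capacitary test functions come from the theory of perforated domains [CM], and pair conditions like (H2) appear in [FHT]. Resolvent bounds "for most frequencies" were proved in a different setting in [LSW].

## 2. Preliminaries

Write $\|\cdot\|_U$ for the $L^2(U)$ norm, $\|\cdot\|$ for the $L^2(\mathbb R^3)$ norm, and $\langle f,g\rangle=\int f\bar g$. Put
$$\Omega_t=\{x:\operatorname{dist}(x,\Omega)<t\},\qquad \Sigma=\Omega_{3r}\setminus\Omega_{2r},\qquad \Phi_k(x)=\frac{e^{ik|x|}}{4\pi|x|},$$
$$Z=\{z:\operatorname{Re}z\in I,\ 0\le\operatorname{Im}z\le|I|\},\qquad [a_j]=\Big(\frac1N\sum_j|a_j|^2\Big)^{1/2}.$$
The symbol $[a_j]_{\rm iso}$ denotes the same expression with the sum restricted to isolated centres.

We use the following standard facts of scattering theory [CK, DZ].

* The bubble problem, the effective problem with real $\beta$, and the exterior Dirichlet problem are uniquely solvable for every $\lambda>0$.
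* Their resolvents, as maps $L^2_{\rm comp}\to H^1_{\rm loc}$, extend continuously from the upper half-plane to $(0,\infty)$. The boundary values give the outgoing solutions.
* For the last two problems the resolvents map into $H^2$ on bounded sets, with bounds uniform for $z\in Z$ and $|\beta|\le L$. The Dirichlet solutions depend smoothly on $\lambda$.
* Green's formula for two outgoing fields has no term at infinity.

No bound uniform in $N$ is assumed for the bubble problem.

Fix a real radial $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Define
$$\Gamma=\chi(\cdot/r)\Phi_0,\qquad -\Delta\Gamma=\delta_0-\zeta,\qquad Jg=\zeta*g.$$
The function $\zeta$ is smooth, radial and supported in $B_r$. It has integral $1$ and satisfies $|\nabla^i\zeta|\lesssim r^{-3-i}$. Moreover,
$$g-Jg=\Gamma*(-\Delta g),\qquad \|\nabla^i(\Gamma*g)\|\lesssim r^{2-i}\|g\|\quad(i=0,1,2).$$
By (H1), the balls $B(y_j,r)$ overlap at most $AM$ times. Hence
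$$\big[\|g\|_{B(y_j,r)}\big]\lesssim r^{3/2}\|g\|_{\Omega_r},\qquad [Jg(y_j)]\lesssim\|g\|_{\Omega_r},\qquad [\Gamma*g(y_j)]\lesssim r^2\|g\|_{\Omega_r}.\tag{2.1}$$

Finally, let $\gamma_{ij}=|y_i-y_j|^{-1}$ if $0<|y_i-y_j|<2r$, and $\gamma_{ij}=0$ otherwise.

## 3. A monopole reduction that is uniform near resonance

Assume (H1), $4s\le r$, and that $r$ is small. In particular $a,n\ge1$. Let $z\in Z\setminus\{\lambda_M\}$ and $h\in L^2(\Sigma)$, and let $w\in H^1_{\rm loc}$ solve
$$-\nabla\cdot a\nabla w-znw=h.\tag{3.1}$$
The balls $b_j=B(y_j,2s)$ are disjoint. Define $v=Jw$, $X=\|w\|_{B_R}$, and
$$q_j=Nz\int_{D_j}(n-1)w,\qquad Q_j^2=N^2s\int_{b_j}\big(a|\nabla w|^2+n|w|^2\big),\qquad Q=[Q_j].$$

**Lemma 5.**

**(i)** We have $(-\Delta-z)w=h+\sigma$, where $\sigma=\frac1N\sum_j(q_j\delta_{y_j}+\pi_j)$ and
$$|q_j|\lesssim Q_j,\qquad|\pi_j(\varphi)|\lesssim s^{1/2}Q_j\|\nabla\varphi\|_{L^6(b_j)}.$$
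Moreover,
$$\frac1N\sum_j|\pi_j(\varphi)|\lesssim(sr)^{1/2}Q\big(\|\nabla\varphi\|+r\|\nabla^2\varphi\|\big).\tag{3.2}$$

**(ii)** We have $(-\Delta-z)v=Jh+F$, where $F=\frac1N\sum_jq_j\zeta(\cdot-y_j)+F'$. Both $F$ and $F'$ are supported in $\Omega_{2r}$, with $\|F\|\lesssim Q$ and $\|F'\|\lesssim(s/r)^{1/2}Q$.

**(iii)** $r^{-2}\|w-v\|_{B_{R-1}}+\|v\|_{H^2(B_{R-2})}\lesssim Q+\|h\|+X$.

**(iv)** The numbers $e_j=v(y_j)+q_j/\beta(z)$ satisfy
$$|e_j|\lesssim\frac1N\Big(Q_j+\sum_i\gamma_{ji}Q_i\Big)+\Big(\frac sr+r^2\Big)r^{-3/2}\|w\|_{B(y_j,r)}.$$
In particular,
$$[e_j]_{\rm iso}\lesssim\ell_*^2Q+(s/r+r^2)\|w\|_{\Omega_r}.\tag{3.3}$$

**(v)** $Q^2\lesssim[q_j]^2+Ns\big(X^2+|\langle w,h\rangle|\big)$.

*Proof.* We repeatedly use $\int_{D_j}n=\kappa s/\lambda_M$. It gives $|q_j|\lesssim Q_j$ by Cauchy–Schwarz. It also shows that the mean $w_j$ of $w$ over $D_j$ is
$$w_j=\frac{\lambda_Mq_j}{\kappa Nsz}\,(1+O(s^2)).\tag{3.4}$$

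(i) For a test function $\varphi$, put $\varphi_j=\chi((\cdot-y_j)/2s)\,(\varphi-\varphi(y_j))$. The function $\varphi-\sum_j\varphi_j$ equals $\varphi(y_j)$ on $D_j$. Testing (3.1) with it gives the stated equation, with
$$\pi_j(\varphi)=N\int(\nabla w\cdot\nabla\varphi_j-zw\varphi_j).$$
The Hölder and Morrey inequalities give $\|\varphi_j\|_{H^1}\lesssim s\|\nabla\varphi\|_{L^6(b_j)}$, which bounds $\pi_j$. For (3.2), use (2.1) and
$$\|\nabla\varphi\|_{L^6(B(y_j,r))}\lesssim r^{-1}\|\nabla\varphi\|_{B(y_j,r)}+\|\nabla^2\varphi\|_{B(y_j,r)}.$$

(ii) Take $F=J\sigma$. The bounds follow by duality from (2.1) and (3.2), with $\varphi=Jg$.

(iii) We have $w-v=\Gamma*(zw+h+\sigma)$. Duality with $\varphi=\Gamma*g$ gives $\|\Gamma*\sigma\|\lesssim r^2Q$. The $H^2$ bound is interior regularity for the equation in (ii).

(iv) Translate so that $y_j=0$. Let $\nu$ be the equilibrium probability measure of $D_j$, and let $W=\Phi_0*\nu$. Then $W=1/(\kappa s)$ on $D_j$ and $|W|\lesssim1/|x|$. For $|x|\ge2s$ and $i=0,1$ we have $|\nabla^i(W-\Phi_0)|\lesssim s|x|^{-2-i}$.

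Put $\phi=\chi(\cdot/r)W$. Then $-\Delta\phi=\nu-\zeta+O(sr^{-4})\mathbf 1_{B_r}$, so
$$\int\nabla w\cdot\nabla\phi=\nu(w)-v(0)+O\big(sr^{-5/2}\|w\|_{B_r}\big).$$
The function $\phi$ is already constant on $D_j$. Modifying it as in (i) on the other bubbles and testing (3.1) gives
$$\int\nabla w\cdot\nabla\phi=z\int w\phi+\frac{q_j}{\kappa Ns}+\frac1N\sum_{i\ne j}\big(q_i\phi(y_i)+\pi_i(\phi)\big).$$
Here $\|\phi\|\lesssim r^{1/2}$. On $b_i$ we have $|x|\ge|y_i|/2\ge2s$, so the $i$-th summand is $O(\gamma_{ji}Q_i)$. The scaled trace and Poincaré inequalities, together with $\delta\asymp s^2$, give
$$|\nu(w)-w_j|\lesssim s^{-1/2}\|\nabla w\|_{D_j}\lesssim Q_j/N.$$
Equate the two expressions. Using (3.4) and $(\lambda_M/z-1)/(\kappa Ns)=-1/\beta(z)$, we obtain the bound on $e_j$.

Restricted to isolated rows, the matrix $(\gamma_{ji})$ has entries at most $A/d$, and $O(M)$ nonzero entries in each row and column. By Schur's test its norm is $O(M/d)=O(N\ell_*^2)$. This and (2.1) give (3.3).

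(v) By (3.4) and Poincaré's inequality,
$$\int_{D_j}n|w|^2\lesssim\frac{|q_j|^2}{N^2s}+s^2\int_{D_j}a|\nabla w|^2.\tag{3.5}$$
Test (3.1) with $\xi^2\bar w$, where $\xi\in C_c^\infty(B_R)$ equals $1$ on $B_{R-1}$. This gives
$$\int\xi^2a|\nabla w|^2\lesssim\sum_j\int_{D_j}n|w|^2+X^2+|\langle w,h\rangle|.$$
Insert (3.5), absorb its last term, and multiply by $Ns$. ∎

## 4. Bounded $\beta$

In this section constants may depend on $L$.

### Proof of Theorem 1

Since $|\beta|\le L$, we have $s\lesssim1/N\le r^3$. Apply Lemma 5 with $w=u$, $h=0$ and $z=\lambda$.

By (H2), the matrix $(\gamma_{ij})$ has Hilbert–Schmidt norm $O(Nr^{1/2})$. Each row has $O(M)$ nonzero entries, so the row sums satisfy $[\sum_i\gamma_{ji}]^2\lesssim MNr=N^2r^4$. Part (iv) therefore gives
$$[e_j]\lesssim r^{1/2}Q+r^2X,\qquad\frac1N\sum_j|e_j|\lesssim r^2(Q+X).\tag{4.1}$$
Now $q_j=\beta(e_j-v(y_j))$, and $[v(y_j)]\lesssim X$ by (2.1). Thus (v) gives $Q^2\lesssim rQ^2+X^2$, and hence $Q\lesssim X$. By (iii),
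$$\|v\|_{H^2(B_{R-2})}\lesssim X,\qquad\|u-v\|_{B_{R-1}}\lesssim r^2X.\tag{4.2}$$

Consider the residual
$$\mathcal S=(-\Delta-\lambda+\beta\rho)(u-\psi)=\sigma+\beta\rho u,$$
which is supported in $\Omega_r$. By (3.2), (4.1), (4.2) and the embedding $H^2\subset L^\infty$,
$$\|\mathcal S+\beta v(\mu-\rho)\|_{H^{-2}}\lesssim r^2X.\tag{4.3}$$
Since $H^2$ is an algebra, $\|\mathcal S\|_{H^{-2}}\lesssim(\mathcal D+r^2)X$.

For $g\in L^2(B_R)$, let $\varphi$ be the outgoing solution of $(-\Delta-\lambda+\beta\rho)\varphi=g$. Then $\int(u-\psi)g=\mathcal S(\varphi)$ and $\|\varphi\|_{H^2(B_R)}\lesssim\|g\|$. Hence
$$\|u-\psi\|_{B_R}\lesssim(\mathcal D+r^2)X.$$
For small $\mathcal D+r$ this implies $X\lesssim1$, which proves the $L^2$ estimate.

The identity $u-\psi=\Phi_k*(\mathcal S-\beta\rho(u-\psi))$ gives the same bound for the far field. It also gives it uniformly at any fixed positive distance from $\Omega$.

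For the converse, the definition of $\mathcal S$ gives $\|\mathcal S\|_{H^{-2}}\lesssim\|u-\psi\|_{B_R}$. On $B_{R-2}$, the function $v-\psi$ is bounded in $H^2$ and small in $L^2$, hence uniformly small. Since $\psi$ is uniformly Lipschitz, $|\beta v|\ge1/(2L)$ on a fixed neighbourhood of $\overline\Omega$. Thus $1/(\beta v)$ is bounded in $H^2$ there. Dividing by $\beta v$ in (4.3) gives $\mathcal D\lesssim\|u-\psi\|_{B_R}+r^2$. ∎

### Proof of Corollary 2

Take $r=d$. Conditions (H1) and (H2) hold with a larger constant.

*The discrepancy.* Let $U=\Phi_0*(J\mu-\rho)$. Since $\Phi_0*\zeta=\Phi_0-\Gamma$, condition (1.1) gives $U(y_j)=O(d)$. The density $J\mu-\rho$ is uniformly bounded, so $U$ is uniformly Lipschitz. Hence $U=O(d)$ on $\Omega_r$, and the maximum principle gives $\|U\|_\infty\lesssim d$.

We have $\mu-\rho=-\Delta(U+\Gamma*\mu)$, and $\|\Gamma*\mu\|\lesssim d^2$ by (2.1). Since $\mu-\rho$ is supported in $\overline\Omega$, it follows that $\mathcal D\lesssim d$. Theorem 1 applies, and $Q+X\lesssim1$.

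*The smoothed field.* By (2.1) and Theorem 1, $[v(y_j)-\psi(y_j)]\lesssim d$. By (3.3), $[e_j]\lesssim d^2$. Therefore $[q_j+\beta\psi(y_j)]\lesssim d$, and Lemma 5(ii) gives $\|F+\beta\psi J\mu\|\lesssim d$. Subtracting the integral equations for $v$ and $\psi$ yields
$$v-\psi=\beta\,\Phi_k*(\psi\Delta U)+O_{L^\infty}(d).$$
Let $\tilde\psi$ be $\psi$ multiplied by a fixed cutoff equal to $1$ near $\overline\Omega$. Then
$$\psi\Delta U=\Delta(\tilde\psi U)-2\nabla\cdot(U\nabla\tilde\psi)+U\Delta\tilde\psi.$$
The functions $\tilde\psi,\nabla\tilde\psi,\Delta\tilde\psi$ are bounded, so $\|v-\psi\|_\infty\lesssim d$.

*The near fields.* Let $Q_*=\max_jQ_j$. From $u-v=\Gamma*(\lambda u+\sigma)$, Lemma 5(i) and (4.2),
$$|u(x)-\psi(x)|\lesssim d+\frac{Q_*}{N\operatorname{dist}(x)}\qquad(x\in B_{R-2},\ \operatorname{dist}(x)\ge4s).\tag{4.4}$$
Points outside $B_{R-2}$ were treated in the proof of Theorem 1. It remains to show that $Q_*\lesssim1$.

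First, $|e_j|\le N^{1/2}[e_j]\lesssim1$, so $|q_j|\lesssim1$. Test the equation with $\xi^2\overline{(u-\psi(y_j))}$, where $\xi=\chi(2A(\cdot-y_j)/d)$. On the support of $\nabla\xi$, (4.4) gives $|u-\psi(y_j)|\lesssim d+d^2Q_*$. Also $\|u\|^2_{B(y_j,d)}\lesssim d^3$, by (4.2) and the boundedness of $v$. Using (3.5), we get
$$\int_{b_j}\big(a|\nabla u|^2+n|u|^2\big)\lesssim d\,(d+d^2Q_*)^2+d^3+s+\frac1{N^2s}.$$
Multiplying by $N^2s\lesssim d^{-3}$ gives $Q_*^2\lesssim1+d^2Q_*^2$. Hence $Q_*\lesssim1$. ∎

## 5. The resolvent on a thin shell around the cloud

From now on the hypotheses of Theorem 3 are in force. Put $\epsilon=(s/r)^{1/2}+r$. Since $s/r\le\eta_*$ and $r\le\ell_*$, the number $\epsilon$ is small when $c_0$ is small.

Choose a smooth cutoff $\vartheta$ with $\vartheta=0$ on $\Omega_{2r}$, $\vartheta=1$ outside $\Omega_{3r}$, and $|\nabla^i\vartheta|\lesssim r^{-i}$. Put
$$Kp=2\nabla\vartheta\cdot\nabla p+p\,\Delta\vartheta.$$
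This function vanishes outside $\Sigma$.

Fix an exterior collar $\mathcal C$ of $\partial\Omega$ at positive distance from $\mathcal K$. If $p\in H^2(\mathcal C)$ vanishes on $\partial\Omega$, the trace theorem on parallel surfaces and integration along normals give
$$r^{-3/2}\|p\|_\Sigma+r^{1/2}\|Kp\|\lesssim\|p\|_{H^2(\mathcal C)}.\tag{5.1}$$
Similarly, for $r\le\ell\le1$ and $v\in H^1(\Omega_{4r})$, the multiplicative trace inequality gives
$$r^{-1/2}\|v\|_{\Omega_{4r}\setminus\Omega}\lesssim\ell^{1/2}\|\nabla v\|_{\Omega_{4r}}+\ell^{-1/2}\|v\|_\Omega.\tag{5.2}$$

Let $\mathcal R(z)h$ be the solution of (3.1) that lies in $H^1$ if $\operatorname{Im}z>0$, and is outgoing if $z>0$.

**Proposition 6.** There are $\ell_0,C_1>0$ with the following property. Suppose that $\eta_*\le\eta\le|I|$ and $\ell=\ell(\eta)\le\ell_0$. Then
$$\|\mathcal R(z)\|_{L^2(\Sigma)\to L^2(\Sigma)}\lesssim r\ell$$
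in each of these cases:

1. $z=\lambda_M+i\eta$;
2. $z=\lambda_M+\eta\in I$, all centres are isolated, and $\eta\ge C_1\eta_*$.

*Proof.* Let $\|h\|\lesssim r^{-1/2}$ and $w=\mathcal R(z)h$. Use the notation of Section 3, and put
$$E=r^{-1/2}\|w\|_{\Omega_{3r}\setminus\Omega},\qquad G=\|\nabla v\|_{B_{R-2}},\qquad Y=\|v\|_\Omega,$$
$$H=\ell^{1/2}G+\ell^{-1/2}Y,\qquad P=\ell^{3/2}Q.$$
We must prove $E\lesssim\ell$. Note that $r\le\ell_*\le\ell$, $|\beta(z)|^{-1}\asymp\ell^2$ and $|\langle w,h\rangle|\lesssim E$. By (5.2),
$$\|v\|_{\Omega_{4r}\setminus\Omega}\lesssim r^{1/2}H,\qquad\|v\|_{\Omega_{4r}}\lesssim\ell^{1/2}H.\tag{5.3}$$

*Step 1: the exterior field.* For $g\in L^2(B_R\setminus\Omega)$, let $p$ solve the exterior Dirichlet problem $(-\Delta-z)p=g$. The function $\vartheta p$ vanishes near the bubbles, and $(-\Delta-z)(\vartheta p)=\vartheta g-Kp$. Green's formula gives
$$\int w\,\vartheta g=\int w\,Kp+\int h\,\vartheta p.\tag{5.4}$$
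By (5.1), $\|\vartheta w\|_{B_R}\lesssim E+r$. Hence
$$X\lesssim E+r+\|w\|_\Omega.\tag{5.5}$$
Lemma 5(iii) gives
$$\|w-v\|_{B_{R-1}}+r^2\|v\|_{H^2(B_{R-2})}\lesssim r^{1/2}(P+r+rX).\tag{5.6}$$
Combine (5.3), (5.5) and (5.6), and absorb $rX$. We obtain
$$E+X+\ell^{-1/2}\|w\|_{\Omega_r}\lesssim H+P+r.\tag{5.7}$$

*Step 2: the gradient.* Test the equation for $v$ with $\xi^2\bar v$, where $\xi\in C_c^\infty(B_{R-1})$ equals $1$ on $B_{R-2}$. The function $Jh$ vanishes outside $\Omega_{4r}\setminus\Omega$. So (5.3) and Lemma 5(ii) give
$$\tfrac12G^2\le\operatorname{Re}\langle F,v\rangle+C(H+X^2),\qquad\ell\,|\langle F,v\rangle|\lesssim PH.\tag{5.8}$$

*Step 3: the field in the cloud.* On a ball $B'=B(x,r)$ with $x\in\Omega$,
$$\operatorname{osc}_{B'}v\lesssim r^{-1/2}\|\nabla v\|_{B'}+r^{1/2}\|\nabla^2v\|_{B'}.$$
Compare $v$ with its values at the isolated centres in $B'$, of which there are at least $M/A$. Summing over a cover of $\Omega$ with bounded overlap gives
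$$Y\lesssim[v(y_j)]_{\rm iso}+rG+r^2\|\nabla^2v\|_{\Omega_r}.$$
Insert $v(y_j)=e_j-q_j/\beta$, and use (3.3), (5.6) and (5.7):
$$\ell^{-1/2}Y\lesssim P+r+\frac r\ell\,\ell^{1/2}G+\epsilon H.\tag{5.9}$$
Together, (5.7)–(5.9) yield
$$H^2\lesssim(P+\ell)H+(P+\ell)^2+(\ell+\epsilon^2)H^2.$$
For small $\ell_0$ and $c_0$ it follows that
$$H+E+X\lesssim P+\ell.\tag{5.10}$$
It remains to prove $P\lesssim\ell$.

*Step 4, case 1.* Testing (3.1) with $\bar w$ gives
$$\eta\int n|w|^2=\operatorname{Im}\langle w,h\rangle,\qquad\int a|\nabla w|^2=\lambda_M\int n|w|^2+\operatorname{Re}\langle w,h\rangle.$$
Since $Ns\ell^2=\eta$, the definition of $Q$ now gives
$$P^2\lesssim\ell\big(\operatorname{Im}\langle w,h\rangle+\eta E\big).\tag{5.11}$$
Thus $P^2\lesssim\ell E\lesssim\ell(P+\ell)$, and so $P\lesssim\ell$.

*Step 4, case 2.* Now $\beta>0$. Since $Jv-v=\Gamma*\Delta v$,
$$\langle F,v\rangle=-\frac{[q_j]^2}{\beta}+\frac1N\sum_jq_j\,\overline{\big(e_j+\Gamma*\Delta v(y_j)\big)}+\langle F',v\rangle.$$
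All centres are isolated, so (3.3) bounds $[e_j]$. Use also (2.1), (5.3), (5.6), (5.7) and (5.10). The last two terms, multiplied by $\ell$, are then bounded by a constant times
$$(\ell_*/\ell)^2P^2+rP+\epsilon P(P+\ell).$$
By (5.8), $-\operatorname{Re}\langle F,v\rangle\lesssim H+X^2$. Hence
$$\ell^3[q_j]^2\lesssim\ell^2+\ell P+(\ell+\epsilon+\eta_*/\eta)P^2.$$
Lemma 5(v) gives $P^2\lesssim\ell^3[q_j]^2+\ell\eta(X^2+E)$, so $P^2$ obeys the same bound. For small $\ell_0,c_0$ and large $C_1$, we conclude that $P\lesssim\ell$. ∎

## 6. Proof of Theorem 3

### 6.1 A representation formula, and part (c)

For real $\lambda$, the function $w=u-\vartheta u_\Omega$ is outgoing and solves (3.1) with $h=Ku_\Omega$. Thus $w=\mathcal R(\lambda)Ku_\Omega$. Consider
$$\int\big(\mathcal R(\lambda)Ku_\Omega\big)\,Kp+\int(Ku_\Omega)\,\vartheta p.\tag{6.1}$$
By Green's formula, as in (5.4), this expression equals:

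* $(u-u_\Omega)(x)$, if $p$ is the exterior Dirichlet Green function with pole $x\in\mathcal K$;
* $4\pi$ times the far field of $u-u_\Omega$ in direction $\hat x$, if $p$ is the sound-soft total field with incident direction $-\hat x$.

The functions $u_\Omega$ and $p$ are bounded in $H^2(\mathcal C)$. By (5.1), the second integral is $O(r)$, and
$$\operatorname{err}_\lambda(u,u_\Omega)\lesssim r+r^{-1}\|\mathcal R(\lambda)\|_{L^2(\Sigma)\to L^2(\Sigma)}.$$
Case 2 of Proposition 6 proves (c).

### 6.2 Part (a)

**Lemma 7 (Boole–Kolmogorov).** Let $\Theta$ be holomorphic in the upper half-plane with $\operatorname{Im}\Theta\ge0$. Its boundary values satisfy
$$\big|\{\lambda:|\lambda-\lambda_M|\le\eta,\ |\Theta(\lambda)|\ge t\}\big|\le\frac{4\pi\eta}t\,|\Theta(\lambda_M+i\eta)|.$$

*Proof.* The function $\Psi=\Theta/(\Theta+it)$ satisfies $|\Psi|\le\min(1,|\Theta|/t)$ and $\operatorname{Re}\Psi\ge0$. Also $\operatorname{Re}\Psi\ge1/2$ wherever $|\Theta|\ge t$. Apply the Poisson formula to $\operatorname{Re}\Psi$ at $\lambda_M+i\eta$. The Poisson kernel is at least $1/(2\pi\eta)$ on the interval. ∎

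For $g\in L^2(\Sigma)$, put $\Theta_g(z)=\langle\mathcal R(z)g,g\rangle$. The operator $-n^{-1}\nabla\cdot a\nabla$ is self-adjoint in $L^2(n\,dx)$, and $n=1$ on $\Sigma$. Therefore
$$\Theta_g(z)=\int\frac{d\varsigma_g(\lambda)}{\lambda-z}$$
for a finite positive measure $\varsigma_g$, and Lemma 7 applies to $\Theta_g$.

We may assume $\eta\le|I|$. We may also increase $\eta$ to $\eta_*$ if it is smaller, because $\eta_*\ell_*=M^{3/2}s$. It then suffices to bound the exceptional measure by $C\eta\ell/t$, where $\ell=\ell(\eta)$. This is trivial if $\ell>\ell_0$, so assume $\ell\le\ell_0$.

The functions $u_\Omega$ and $p$ in (6.1) depend on $\lambda$, so we first separate variables. They are smooth functions of $\lambda$ and of $\theta$, $x$ or $\hat x$, with values in
$$\{p\in H^2(\mathcal C):p|_{\partial\Omega}=0\}.$$
They do not depend on the bubbles. Extend them smoothly to neighbourhoods of their compact parameter sets in $\mathbb R^4$, cut off, and expand in Fourier series in the parameters. Each becomes a sum $\sum_m\omega_mp_m$, where the scalar factors satisfy $|\omega_m|=1$, the $p_m$ are independent of the parameters, and
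$$\sum_m\|p_m\|_{H^2(\mathcal C)}^{1/2}\lesssim1.$$

Insert these series in (6.1). In each resulting term, rescale the two vectors to have equal norms and apply the polarisation identity. By (5.1), we obtain a countable family $g_m\in L^2(\Sigma)$, independent of $\lambda$, such that
$$\operatorname{err}_\lambda(u,u_\Omega)\le C_2r+\sum_m|\Theta_{g_m}(\lambda)|,\qquad S:=\sum_m\alpha_m\lesssim1,\qquad \alpha_m=r^{1/2}\|g_m\|.$$
Proposition 6 gives $|\Theta_{g_m}(\lambda_M+i\eta)|\lesssim\ell\alpha_m^2$.

If $t\le2C_2r$, the desired bound is trivial because $r\le\ell$. Otherwise, $\operatorname{err}_\lambda>t$ forces $|\Theta_{g_m}(\lambda)|>t\alpha_m/(2S)$ for some $m$. By Lemma 7, the set of such $\lambda\in I_\eta$ has measure at most
$$C\sum_m\frac{\eta\ell\alpha_m^2S}{t\alpha_m}\lesssim\frac{\eta\ell}t.$$
This proves (a).

### 6.3 Part (b)

Let $p_\lambda$ be the average of $u_\Omega$ over $\theta\in S^2$. It is the sound-soft total field for the incident wave $\sin(k|x|)/(k|x|)$. Put
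$$h_\lambda=Kp_\lambda,\qquad p=p_{\lambda_M},\qquad h=h_{\lambda_M}.$$
The exterior normal derivative $\partial_\perp p$ does not vanish identically on $\partial\Omega$. Otherwise unique continuation would give $p=0$, and the incident wave would be outgoing. Fix $\varphi_0\in C_c^\infty(B_{R-1})$ with $\int_{\partial\Omega}\varphi_0\,\partial_\perp p=1$.

*Step 1: a lower bound at a complex frequency.* We claim that
$$\operatorname{Im}\Theta_h(\lambda_M+i\eta)\gtrsim\ell(\eta)\tag{6.2}$$
whenever $\eta$, $\ell=\ell(\eta)$, $\eta_*/\eta$ and $c_0$ are sufficiently small.

Use the notation of Proposition 6 with this $h$ and $z=\lambda_M+i\eta$. Its proof gives $H+E+X\lesssim\ell$.

Let $\varphi$ be $\varphi_0$ multiplied by a cutoff at scale $\ell$ that equals $1$ outside $\Omega$ and vanishes at depth greater than $\ell$ inside $\Omega$. Then
$$\|(\Delta+z)\varphi\|_\Omega\lesssim\ell^{-3/2},\qquad\|\varphi\|_{\Omega_{2r}}\lesssim\ell^{1/2}.$$
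We have $h=(\Delta+\lambda_M)(\vartheta p)$ and $\|h\|_{L^1}\lesssim1$. Green's formula outside $\Omega$ gives
$$\int(Jh)\varphi=\int h\varphi_0+O(r)=\int\vartheta p\,(\Delta+\lambda_M)\varphi_0+O(r)=1+O(r).$$
On the other hand,
$$\int(Jh)\varphi=-\int v\,(\Delta+z)\varphi-\int F\varphi.$$
Using (5.9), we conclude that
$$1\lesssim\ell^{-3/2}Y+X+\ell^{1/2}Q\lesssim\frac P\ell+\frac r\ell+\epsilon+\ell.$$
Since $r/\ell\le(\eta_*/\eta)^{1/2}$, it follows that $P\gtrsim\ell$. Now (5.11) gives
$$\ell\lesssim\operatorname{Im}\Theta_h(\lambda_M+i\eta)+\eta\ell,$$
which proves (6.2).

*Step 2: spectral mass in the window.* Let $\eta$ be as in (b), let $\ell=\ell(\eta)$, and put $\eta'=\eta/\Lambda$, where $\Lambda$ is a large constant. By (6.2) at $\eta'$,
$$\int\frac{\eta'\,d\varsigma_h(\lambda)}{(\lambda-\lambda_M)^2+\eta'^2}\gtrsim\Lambda^{-1/2}\ell.$$
By Proposition 6, the region $|\lambda-\lambda_M|>\eta$ contributes at most
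$$2\Lambda^{-1}\operatorname{Im}\Theta_h(\lambda_M+i\eta)\lesssim\Lambda^{-1}\ell.$$
Fix $\Lambda$ so large that this is at most half the total. Then choose the constants in (b) so that (6.2) applies at $\eta'$ and $[\lambda_M-\eta,\lambda_M+\eta]\subset I$. We obtain $\varsigma_h(I_\eta)\gtrsim\eta\ell$.

Put $\mathcal N_\lambda(g)=(\operatorname{Im}\Theta_g(\lambda))^{1/2}$. By Green's formula, $\mathcal N_\lambda(g)$ is $k^{1/2}$ times the $L^2(S^2)$ norm of the far field of $\mathcal R(\lambda)g$. In particular it is a seminorm in $g$. Since $\Theta_h$ is continuous up to $I$, Stieltjes inversion gives
$$\int_{I_\eta}\mathcal N_\lambda(h)^2\,d\lambda=\pi\varsigma_h(I_\eta)\gtrsim\eta\ell.\tag{6.3}$$

*Step 3: replacing $h$ by $h_\lambda$.* For each fixed $g\in L^2(\Sigma)$,
$$\int_{I_\eta}\mathcal N_\lambda(g)^2\,d\lambda\le2\pi\eta\operatorname{Im}\Theta_g(\lambda_M+i\eta)\lesssim\eta\ell\,r\|g\|^2.$$
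Also $\|\partial_\lambda h_\lambda\|\lesssim r^{-1/2}$ by (5.1), and
$$\mathcal N_\lambda(h_\lambda-h)\le\int_{I_\eta}\mathcal N_\lambda(\partial_{\lambda'}h_{\lambda'})\,d\lambda'.$$
Minkowski's inequality gives $\int_{I_\eta}\mathcal N_\lambda(h_\lambda-h)^2\,d\lambda\lesssim\eta^3\ell$. For small $\eta$, (6.3) therefore implies
$$\int_{I_\eta}\mathcal N_\lambda(h_\lambda)^2\,d\lambda\gtrsim\eta\ell.\tag{6.4}$$

*Step 4: from an integral to a measure.* The far field of $\mathcal R(\lambda)h_\lambda$ is the difference of the far fields of the cloud and the obstacle, for the averaged incident wave. Hence $\mathcal N_\lambda(h_\lambda)\lesssim\operatorname{err}_\lambda(u,u_\Omega)$.

Conservation of flux shows that each of these two far fields $f$ satisfies
$$\|f+(2ik)^{-1}\|_{L^2(S^2)}=\|(2ik)^{-1}\|_{L^2(S^2)}.$$
Hence also $\mathcal N_\lambda(h_\lambda)\lesssim1$.

By part (a), the frequencies with $\operatorname{err}_\lambda\le t_0$ contribute to (6.4) at most
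$$C\int_0^{t_0}t\,\big|\{\lambda\in I_\eta:\operatorname{err}_\lambda>t\}\big|\,dt\lesssim t_0\eta\ell.$$
Choose $t_0$ small. The remaining frequencies then contribute at least $c\eta\ell$. The integrand is bounded, so their measure is $\gtrsim\eta\ell=\eta^{3/2}/\sqrt{Ns}$. ∎

## 7. Proof of Theorem 4

We first show that Theorem 3(a) also holds with $\psi$ in place of $u$. For $\operatorname{Im}z>0$, let
$$\mathcal R_e(z)=(-\Delta-z+\beta(z)\rho)^{-1}.$$
Since $\operatorname{Im}\beta(z)\le0$, this operator exists, is holomorphic in $z$, and satisfies $\operatorname{Im}\langle\mathcal R_e(z)g,g\rangle\ge0$. Its boundary values on $I\setminus\{\lambda_M\}$ are the outgoing solution operators.

Formula (6.1) holds for $\psi$ and $\mathcal R_e$, because $\vartheta\rho=0$. Section 6.2 therefore applies once we prove case 1 of Proposition 6 for $\mathcal R_e$.

At $z=\lambda_M+i\eta$ we have $\beta=\kappa Ns-i\kappa\lambda_M\ell^{-2}$. Let $w=\mathcal R_e(z)h$ with $\|h\|\le r^{-1/2}$, and define $E,X,G,Y,H$ as before, with $v=w$.

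The imaginary part of the energy identity gives $Y^2\lesssim\ell^2E$. Since $\operatorname{Re}\beta\ge0$, testing with $\xi^2\bar w$ gives $G^2\lesssim E+X^2$. Estimates (5.2) and (5.5) remain valid and give $E\lesssim H$ and $X\lesssim H+r$. Hence
$$H^2\lesssim\ell H+\ell(H+r)^2.$$
For small $\ell$ this gives $E\lesssim H\lesssim\ell$, as required.

Now fix $L$. Far enough along the sequence, Theorem 1 gives $\operatorname{err}_\lambda(u,\psi)\le t$ for all $\lambda\in I$ with $|\beta(\lambda)|\le L$. The other frequencies in $I_\eta$ lie in $I_{\eta'}$, where $\eta'=\min(\eta,CNs/L)$.

On $I_{\eta'}$, compare both $u$ and $\psi$ with $u_\Omega$. The exceptional set has measure at most
$$\frac Ct\Big(M^{3/2}s+\frac{\eta'^{3/2}}{\sqrt{Ns}}\Big)\le\frac {C'}t\Big(M^{3/2}s+\frac\eta{\sqrt L}\Big).$$
Here $C'$ is independent of $L$ and $\eta$. Since $L$ is arbitrary, the theorem follows. ∎

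## 8. Examples

**A lattice.** Let $\Omega=(0,1)^3$ and $\rho=1$ on $\Omega$, and let the $y_j$ be the midpoints of a grid of mesh $d$. The midpoint rule is exact for affine functions, so the Bramble–Hilbert lemma gives $\mathcal D\lesssim d^2$. Theorem 1 gives the error $O(N^{-2/3})$.

**Independent centres.** Let $\Omega$ be smooth, and let the $y_j$ be independent with a density $\rho$ bounded above and below on $\Omega$. Suppose $N^2s^3\to0$, and take $M=C_3\log N$ with $C_3$ large.

* **(H1).** Some pair is closer than $4s$ with probability $O(N^2s^3)$. The bound on ball counts holds with probability tending to one, by Chernoff's inequality and a finite cover.
* **(H2).** The sum has expectation $O(N^2r)$. So (H2) fails with probability $O(1/A)$.
* **(H3).** Tile space with cubes of side $3d$. Call a cube good if it contains exactly one centre and that centre lies in its middle subcube of side $d$. Such a centre is isolated. For a Poisson process of intensity $N\rho$, the cubes in $\Omega$ are good independently, with probability bounded below. Each ball $B(x,r/2)$ with $x\in\Omega$ contains at least $cM$ cubes lying in $\Omega$. Chernoff's inequality and a union bound over an $r/2$-net show that (H3) fails with probability $O(Ne^{-c'M})$. Conditioning on exactly $N$ points costs a factor $O(\sqrt N)$, so the failure probability still tends to zero.

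Since $\delta_y\in H^{-2}(\mathbb R^3)$, we have $\mathbb E\,\mathcal D^2\lesssim1/N$. The central limit theorem for one test function shows that $\mathcal D$ is of order exactly $N^{-1/2}$ in probability. As $r^2\ll N^{-1/2}$, Theorem 1 gives this rate, and its converse shows that it is the exact order when $|\beta\psi|$ is bounded below on $\overline\Omega$. Theorems 3(a), 3(b) and 4 apply on the events above, with $M^{3/2}s\asymp s(\log N)^{3/2}$.
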